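\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title{\textsc{The Classification of Cones with a Noncommutative Resolution}}
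\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every dimension, which cones over smooth projective varieties have a faithful module whose endomorphism ring has finite global dimension. The cone over $(S,L)$ has one if and only if the diagonal of $S$ decomposes in $K$-theory and $H^q(S,\Omega^p_S\otimes L^n)=0$ for all $q>p$ and $n\geq1$. We prove the corresponding statement for graded resolutions of all quasi-homogeneous normal isolated singularities. The construction needs no tilting bundle. It rests on a surgery for graded dg algebras, which removes their positive cohomology when certain Hochschild homology groups vanish.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The McKay correspondence replaces the minimal resolution of a Kleinian singularity by an endomorphism ring of finite global dimension. Iyama and Wemyss \cite{IW} showed that such a ring exists for every rational surface singularity: the special Cohen-Macaulay modules give the reconstruction algebra, of global dimension two or three. Following Dao, Iyama, Takahashi and Vial \cite{DITV}, we say that a finitely generated $R$-module $M$ gives a \emph{noncommutative resolution} (=NCR) if $M$ is faithful and $\End_R(M)$ has finite global dimension. They proved that a complete normal complex surface singularity has an NCR only if it is rational, and asked in general when a ring has an NCR.

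In higher dimension there has been a wide gap between obstructions and constructions. On one side, a standard graded Cohen-Macaulay normal isolated singularity with an NCR is rational \cite{DITV}. On the other, NCRs are known for reductive quotients \cite{SV}, in particular for toric rings (see also \cite{FMS}), and for rational singularities resolved with one-dimensional fibres \cite{V1}; for recent work on crepant NCRs see \cite{HN}. For the cone over a polarized variety $(S,L)$, the standard construction \cite{V2} needs a tilting bundle $T$ on $S$ such that $T^\vee\otimes T\otimes L^n$ has no higher cohomology for every $n\geq0$. Tilting bundles are scarce, and even when one is known the vanishing usually fails for small $n$.

In this paper we close the gap for cones. Let $S$ be a smooth complex projective variety of positive dimension and $L$ an ample line bundle. We prove that $\bigoplus_{n\geq0}H^0(S,L^n)$ has an NCR if and only if the following both hold.
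\begin{itemize}
\item[(K)] The class of the diagonal lies in the image of $K_0(S)\otimes K_0(S)\to K_0(S\times S)$.
\item[(H)] $H^q(S,\Omega_S^p\otimes L^n)=0$ for all $q>p$ and $n\geq1$.
\end{itemize}
Rationality of the singularity sees only the case $p=0$ of (H). We deduce for example that every cone over a flag variety has an NCR. With Hochschild homology in place of (H), the same criterion decides which quasi-homogeneous normal isolated singularities have a graded NCR that is trivial away from the vertex.

The main work is the existence. We allow ourselves to glue finite dimensional algebras to the derived category of a resolution, in the manner of \cite{KL}, and we ask when the result has a generator without positive self-extensions. This turns out to be controlled by the traces of the powers of one bimodule (Theorem~\ref{surgery}). The statement was suggested by the work of Boyle and Handelman \cite{BH}, in which traces of powers control whether a spectrum is that of a non-negative matrix. The proof uses silting reduction \cite{IY} and a construction of Land and Tamme \cite{LT}. Its key step is to multiply by the Serre bimodule of the $A_3$ quiver, which does not change the trace of a bimodule but moves all of its higher tensor powers into negative degrees. Condition (K) enters through a theorem of Efimov \cite{E}.

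The paper is organized as follows. In Section 2 we set up the gluing and show how to break an algebra into square-zero extensions, and in Section 3 we treat these extensions. In Section 4 we turn the resulting dg algebras into endomorphism rings. Section 5 applies all of this to singularities and proves that the conditions are necessary. The classification is collected in Section 6.

We remark that the modules we construct have torsion, as the definition in \cite{DITV} allows. We do not know when they can be chosen reflexive, and we give no bound on the global dimension.

\medskip\noindent{\bf Conventions }
Put $k=\mathbb{C}$ and $D=\Hom_k(-,k)$. Throughout $R=\bigoplus_{n\geq0}R_n$ is a finitely generated commutative $k$-algebra with $R_0=k$, and $\m=R_{>0}$. Unless stated otherwise $R=k$ is allowed. All dg $R$-algebras and their modules carry a second grading, the \emph{weight}, compatible with that of $R$, and are considered up to quasi-isomorphism. Their tensor products, fibres and pullbacks are derived. We write $\per B$ for the category of perfect right $B$-modules. In it $\RHom$ is the sum over all weights, and thick subcategories are closed under weight shifts.

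We write $\D^{\leq a}$ for the complexes with no cohomology above degree $a$, and call those in $\D^{\leq0}$ \emph{connective}. A complex is \emph{almost finite} if it lies in some $\D^{\leq a}$ and each cohomology group is finitely generated over $R$. It is \emph{proper} if its total cohomology is finite dimensional. \emph{Smooth} means homologically smooth over $k$. An object $T$ is \emph{silting} if it generates and $\REnd(T)$ is connective.

\section{Homological properties of stably connective algebras}

\begin{defin}
An \emph{enlargement} of an almost finite dg $R$-algebra $B$ is a dg $R$-algebra
\[
B^+=\begin{pmatrix}B&0\\F&K\end{pmatrix}
\]
with $K$ smooth and proper and $F$ proper. We call $B$ \emph{stably connective} if $\per B^+$ has a silting object for some enlargement $B^+$.
\end{defin}

Thus $\per B^+$ is generated by two objects, always denoted $P$ and $E$, with
\[
\REnd(P)=B,\quad \REnd(E)=K,\quad \RHom(P,E)=F,\quad \RHom(E,P)=0.
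\]
Its quotient by $\thick E$ is $\per B$. Proper modules over smooth algebras are perfect, and a gluing of smooth algebras along a perfect bimodule is smooth \cite{LS}. Hence enlargements of smooth algebras are smooth, and an enlargement of an enlargement is an enlargement.

\begin{lemma}\label{basic}
Let $B$ be an almost finite dg $R$-algebra.
\begin{itemize}
\item[(a)] If $B$ is stably connective, then the tensor product over $B$ of two almost finite modules is almost finite.
\item[(b)] In the definition of stably connective it is enough that $F$ be almost finite.
\item[(c)] If $B$ is stably connective, there is an integer $c$ such that every almost finite $\widetilde B$ with a morphism $\widetilde B\to B$ whose fibre lies in $\D^{\leq-c}$ is stably connective.
\item[(d)] Let $Q\in\per B$, let $B_1=\REnd(Q)$, and let $B_2$ be the endomorphism algebra of $B$ in $\per B/\thick Q$. If $B_1$ is stably connective then $B_2$ is almost finite. If both are stably connective, so is $B$.
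\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $\per B^+\to\per B$ is a quotient functor, the tensor product can be computed over $B^+$, hence over a connective almost finite algebra. There an almost finite module has a bounded above free resolution with finitely many generators in each degree.

(b) Let $T$ be silting and put $\Lambda=\REnd(T)$. Viewing $P$ and $E$ in $\per\Lambda$, we have $F=E\otimes_\Lambda P^\vee$. Put $\overline F=E\otimes_\Lambda\tau^{\geq-c}\Lambda\otimes_\Lambda P^\vee$. Its cohomology is bounded, finitely generated, and a module over $H^0(K)$, so $\overline F$ is proper. The fibre of $F\to\overline F$ lies in arbitrarily negative degrees as $c$ grows. Hence for large $c$ the image of $T$ in the enlargement defined by $\overline F$ is silting.

(c) Restricting $F$ gives a morphism of enlargements $\widetilde B^+\to B^+$ with the same fibre. Fix a construction of a silting object $T$ from $B^+$, and then of $B^+$ from $T$, by finitely many shifts, cones and summands. We lift it step by step. If $X$ and $Y$ have been lifted, the fibre of $\RHom(\widetilde X,\widetilde Y)\to\RHom(X,Y)$ lies in $\D^{\leq c_0-c}$, where $c_0$ depends only on the fixed construction. So for large $c$ all the morphisms, idempotents and isomorphisms involved lift uniquely, and the lift of $T$ is silting.

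(d) The first claim follows from (a), since $B_2$ is the cone of
\[
\RHom(Q,B)\otimes_{B_1}\RHom(B,Q)\to B.
\]
Choose enlargements $B_i^+$, given by $(K_i,F_i)$, which have silting objects. Glue $K_1\times K_2$ to $B$ along $F_1\otimes_{B_1}\RHom(B,Q)$ and the restriction of $F_2$. These are almost finite by (a). The resulting category $\mathcal{C}$ contains $\per B_1^+$, generated by $Q$ and $E_1$, and the quotient is $\per B_2^+$ up to summands.

Let $\mathcal{P}$ be the additive closure of the weight shifts of a silting object of $\per B_1^+$. By almost finiteness $\mathcal{P}$ is functorially finite in $\mathcal{C}$, and $\Hom(X,\mathcal{P}[i])=0=\Hom(\mathcal{P},X[i])$ for each $X$ and $i\gg0$. Under these hypotheses \cite[3.6, 3.7]{IY} states that $\mathcal{C}/\thick\mathcal{P}$ is an additive quotient of a summand-closed subcategory of $\mathcal{C}$, and that its silting subcategories correspond to those of $\mathcal{C}$ containing $\mathcal{P}$. As $\mathcal{C}$ is Krull-Schmidt, the quotient is idempotent complete. So $\mathcal{C}$ has a silting object, and (b) applies.
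\end{proof}

By a \emph{base} we mean a finite dimensional $k$-algebra $C$ of finite global dimension, placed in weight zero. A \emph{bimodule} over $C$ is an object of the bounded derived category of finite dimensional $C$-bimodules. We put
\[
X*Y:=X\otimes_CY[1],
\]
and write $\Filt\cT$ for the closure of a class $\cT$ of bimodules under extensions.

\begin{defin}
(a) A bimodule $X$ is \emph{good} if the trivial extension $k$-algebra $C\oplus X$, with $X$ in weight one, is stably connective. It is then stably connective with $X$ in any positive weight, and with any $R$ acting through $k$.

(b) An \emph{algebra of type $\cT$} is an almost finite dg $R$-algebra $B$ in weights $\geq0$ such that $B_0=C$, $B_n\in\Filt\cT$ for $n>0$, and $H^{>0}(B)$ is finite dimensional. We call $\cT$ \emph{safe} if, for every $R$, every algebra of type $\cT$ is stably connective.
\end{defin}

The following is a special case of the main construction of \cite{LT}.

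\begin{constr}\label{LT}
Let $B$ be an almost finite dg $R$-algebra in weights $\geq0$ with $B_0=C$. Let $B\to C\oplus X$ be a morphism which is the identity in weight zero, where $X$ has weight $m>0$ and $R$ acts on the target through $k$. Let $I$ be its fibre. Enlarge $B$ by $K=C$ and $F=C\oplus X$, and let $Q$ be the fibre of the map $P\to E$ given by $1\in F$. Then
\[
B':=\REnd(Q)=B\times_{C\oplus X}C,\qquad \RHom(Q,P)=B,\qquad \RHom(P,Q)=I,
\]
and $B'_{>0}=I$. The quotient by $\thick Q$ is generated by $P\simeq E$. Its endomorphism algebra $B''$ is the cone of $B\otimes_{B'}I\to B$, namely $B\otimes_{B'}C$. Since $B/B'=X$, the bar resolution shows that $B''_0=C$ and that $B''_{>0}$ has a filtration, finite in each weight, with factors
\begin{equation}\label{bar}
X,\quad X*I,\quad X*I*I,\quad\ldots
\end{equation}
The functor $\per B^+\to\per(C\oplus X)$ which sends $P$ and $E$ to the free module kills $Q$. So it induces a morphism $B''\to C\oplus X$, whose fibre is filtered by the terms of \eqref{bar} after the first. Finally $\m$ kills $H^*(B'')$, since it kills the identity of $E$.
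\end{constr}

\begin{lemma}\label{easy}
If $X$ is connective, or if $X\otimes_CX=0$, then $X$ is good.
\end{lemma}

\begin{proof}
The first case is clear. In the second, apply Construction~\ref{LT} to $C\to C\oplus X[1]$. Then $B^+$ is smooth and proper, $P\oplus E[n]$ is silting for $n\gg0$, and $B'=C\oplus X$. Now $B'$ is the tensor algebra of $X$, so it is smooth and proper. Hence $\thick Q$ is admissible with smooth and proper complement, which exhibits $\per B^+$ as the perfect category of an enlargement of $B'$.
\end{proof}

\begin{lemma}\label{split}
Let $\cT$ be a class of good bimodules, and let $\cT^*$ be the class of $*$-products of two or more members of $\cT$. Assume that $\cT^*$ is safe, and that for each $c$ all sufficiently long products lie in $\D^{\leq-c}$.
\begin{itemize}
\item[(a)] In Construction~\ref{LT}, suppose that $X$ is good and that $X$ and all $I_n$ lie in $\Filt\cT$. If $B'$ is stably connective, so is $B$.
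\item[(b)] Every member of $\Filt\cT$ is good.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $B^{(0)}=B$ and $B^{(r+1)}=(B^{(r)})''$, and let $I^{(r)}$ be the fibre of $B^{(r)}\to C\oplus X$. By \eqref{bar}, each weight of $I^{(r)}$ is filtered by products of more than $r$ members of $\cT$. Using Lemma~\ref{basic}(d) inductively, for $r\geq1$ the algebra $B^{(r)}$ is almost finite with cohomology killed by $\m$, and so $(B^{(r)})'$ has type $\cT^*$ and is stably connective. For large $r$ the algebra $B^{(r)}$ is stably connective by Lemma~\ref{basic}(c). Now descend to $r=0$ by applying Lemma~\ref{basic}(d) to the enlargements in Construction~\ref{LT}.

(b) Given a triangle $X'\to X\to X''$ with $X''\in\cT$ and $X'\in\Filt\cT$ good, apply (a) with $R=k$ to $C\oplus X\to C\oplus X''$.
\end{proof}

\begin{prop}\label{safe}
Let $\cS$ be a class of good bimodules which contains $C$, is closed under $\otimes_C$ and $[1]$, and is contained in $\D^{\leq q}$ for some $q\geq0$. Then $\cS$ is safe.
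\end{prop}

\begin{proof}
Put $\mathcal{U}=\{C[j]\mid j\geq0\}$ and $\cS_i=\cS[i]\cup\mathcal{U}$. We show that $\cS_i$ is safe by descending induction on $i$. Algebras of type $\cS_q$ are connective. Assume that $\cS_{i+1}$ is safe. Since $\cS_i^*\subset\cS_{i+1}$, and products of length $\ell$ lie in $\D^{\leq q+1-\ell}$, Lemma~\ref{split} applies to $\cS_i$.

Let $B$ have type $\cS_i$, and choose $N$ with $B_n$ connective for $n\geq N$. Suppose that $B_n\in\Filt\mathcal{U}$ for all $n<m$, as is true for $m=1$. We use descending induction on $m$. If $m=N$ then $B$ is connective.

Otherwise put $\overline B=k\otimes_RB$, and let $X$ be the part of $(C\otimes_{\overline B}C)[-1]$ of weight $m$. If $\overline B$ is resolved by a dg tensor algebra over $C$, then $X$ is the complex of generators of weight $m$. Killing all products and all other generators gives a morphism $B\to\overline B\to C\oplus X$.

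By the bar resolutions, the cone of $B_m\to\overline B_m$ is filtered by terms $R_{n_1}\otimes\cdots\otimes R_{n_r}\otimes B_n[r]$ with $r\geq1$ and $n<m$. Likewise $\overline B_n\in\Filt\mathcal{U}$ for $n<m$, and the cone of $\overline B_m\to X$ is filtered by terms $\overline B_{n_1}*\cdots*\overline B_{n_r}$ with $r\geq2$ and all $n_j<m$. So the fibre of $B_m\to X$ lies in $\Filt\mathcal{U}$. Hence $X\in\Filt\cS_i$, and $X$ is good by Lemma~\ref{split}(b). The algebra $B'$ agrees with $B$ in weights other than $m$, and $B'_m\in\Filt\mathcal{U}$. Thus $B'$ is stably connective by induction, and so is $B$ by Lemma~\ref{split}(a).
\end{proof}

\section{Combinatorics on bimodules}

The \emph{trace} $\tr X=X\otimes_{C\otimes C^{\rm op}}C$ of a bimodule is its Hochschild complex. Connective bimodules have connective trace. We have $\tr(U\otimes_\Delta V)\simeq\tr(V\otimes_CU)$, and $\tr(X\boxtimes Y)\simeq\tr X\otimes\tr Y$ for the exterior product over $k$. The aim of this section is the following.

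\begin{thm}\label{surgery}
Let $X$ be a bimodule over a base $C$. Suppose that $X^{\otimes n}$ is connective for $n\gg0$, and that $\tr X^{\otimes n}$ is connective for all $n\geq1$. Then every almost finite dg $R$-algebra $B$ in weights $\geq0$ with $B_0=C$ and $B_n\simeq X^{\otimes n}$ is stably connective.
\end{thm}

We call a bimodule $X$ \emph{null} if $X\otimes_CX=0$ and $\tr X=0$. For instance $U\otimes_\Delta V$ is null whenever $V\otimes_CU=0$. The proof requires two facts about trees.

\begin{lemma}\label{tree}
Let $\Delta$ be the path algebra of an oriented tree and $Z$ a bimodule over $\Delta$.
\begin{itemize}
\item[(a)] There is a morphism $Z\to D\Delta\otimes_k\tr Z$ which is an isomorphism on traces.
\item[(b)] If $\tr Z=0$, then $Z$ is an iterated extension of null bimodules.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $\RHom(Z,D\Delta)=D\tr Z$, which gives the morphism. The counit $\tr D\Delta\to k$ is an isomorphism, since the Hochschild cohomology of $\Delta$ is $k$ \cite{H}.

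(b) Call $e_xZe_y$ the part of $Z$ in position $(x,y)$. A vertex $x$ has position $(x,x)$, and an arrow $\alpha\in e_b\Delta e_a$ has position $(a,b)$. The standard resolution of $\Delta$ shows that $\tr Z$ is the cone of $\bigoplus_\alpha Z_\alpha\to\bigoplus_xZ_x$, where we sum over these two kinds of positions. A bimodule $U\otimes_kV$ has trace $V\otimes_\Delta U$, so it is null as soon as its trace vanishes. Thus the simple bimodules in all other positions are null. So is the indecomposable two dimensional bimodule $N_{\alpha,x}$ supported at an arrow $\alpha$ and one of its ends $x$.

Choose $h$ on the vertices with $h(b)=h(a)+1$ for each arrow as above, and give $(x,y)$ height $h(x)-h(y)$. Multiplying by an arrow on either side raises the height by one. So the non-vertex positions of height $\geq0$ form a subcomplex $Z'$, and adding the vertex and arrow positions gives a subcomplex $Z''$. Both $Z'$ and $Z/Z''$ are filtered by shifts of null simples. Hence we may assume that $Z$ is supported at vertices and arrows.

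Let $x$ be a leaf, joined to $y$ by $\alpha$. Replacing $Z$ by the fibre of the natural map $Z\to Z_x\otimes N_{\alpha,x}$, we may assume $Z_x=0$. Then there is a natural map $Z_\alpha\otimes N_{\alpha,y}\to Z$, whose cone is supported on the tree without $x$ and $\alpha$. We continue until one vertex is left, and there $Z=\tr Z=0$.
\end{proof}

\begin{lemma}\label{star}
Let $Y$ be a complex of finitely generated free $C$-bimodules in degrees $-1$ and $0$. Then $Y\simeq U\otimes_\Delta V$, where $\Delta$ is the path algebra of a tree and $U,V$ are finite dimensional bimodules in degree zero.
\end{lemma}

\begin{proof}
Let $c_1,\ldots,c_s$ be a basis of $C$. Write $Y$ as $G'\otimes C\to G\otimes C$, $r\otimes x\mapsto\sum g_i(r)\otimes c_ix$, where the $g_i:G'\to G$ are maps of left modules. Let $G_0$ be the kernel of the sum map $G^s\to G$. Take the star with centre $o$ and leaves $1,\ldots,s,d,g$.

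Put $V_o=C^s$ and $V_l=C$ for each leaf $l$. The maps $V_l\to V_o$ are the coordinate inclusions for $l\leq s$, the diagonal for $l=d$, and $x\mapsto(c_ix)_i$ for $l=g$. Put $U_o=G'\oplus G_0$, $U_i=G$, $U_d=G'$ and $U_g=G_0$. The map $U_o\to U_i$ is $(r,y)\mapsto g_i(r)+y_i$, and the other two are the projections. Then $U\otimes_\Delta V$ is the complex
\[
\bigoplus_lU_o\otimes V_l\longrightarrow (U_o\otimes V_o)\oplus\bigoplus_lU_l\otimes V_l .
\]
The sources with $l\leq s$ cancel $U_o\otimes V_o$. The summand $G'$ of the source with $l=d$ cancels $U_d\otimes V_d$, and the summand $G_0$ of the source with $l=g$ cancels $U_g\otimes V_g$. Up to signs there remains
\[
(G_0\otimes C)\oplus(G'\otimes C)\longrightarrow G^s\otimes C,
\]
given by the inclusion and by $r\otimes x\mapsto(g_i(r)\otimes c_ix)_i$. Dividing by $G_0\otimes C$ gives $Y$.
\end{proof}

Given a base $\Delta$ and a finite dimensional $\Delta$-$C$-bimodule $V$ in degree zero, put
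\[
C^+=\begin{pmatrix}C&0\\V&\Delta\end{pmatrix},\qquad X^+=C^+e\otimes_CX\otimes_CeC^+,
\]
where $e$ and $f$ denote the units of $C$ and $\Delta$. We call $X^+$, and any iterate of this, an \emph{inflation} of $X$. Inflation preserves tensor products, traces and $\D^{\leq a}$. Moreover $C^+\oplus X^+$ is an enlargement of $C\oplus X$. In the same way, if $X^+\boxtimes Y$ is good then $X\boxtimes Y$ is good.

\begin{prop}\label{linear}
If $\tr X$ is connective, then some inflation of $X$ is an iterated extension of null bimodules and a connective bimodule.
\end{prop}

\begin{proof}
We use induction on $q$ with $X\in\D^{\leq q}$, and may assume $q>0$. Let $Y$ be a two-term free presentation of the bimodule $H^q(X)$. The map $Y\to H^q(X)$ lifts to $Y\to X[q]$. By right exactness $H^0(\tr Y)=H^q(\tr X)=0$, so $H:=\tr Y$ lies in degree $-1$. Write $Y=U\otimes_\Delta V$ as in Lemma~\ref{star}, and form $C^+$ using this $V$. Put $\widetilde U=C^+e\otimes_CU$.

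Since $V=fC^+e$ is a sub-bimodule of $fC^+$, we have a triangle
\[
Y^+\to\widetilde U\otimes_\Delta fC^+\to\widetilde U\otimes_\Delta(fC^+/V).
\]
The last term is null because $(fC^+/V)e=0$.

The $\Delta$-bimodule $f\widetilde U=V\otimes_CU$ has trace $H$, so Lemma~\ref{tree}(a) gives $f\widetilde U\to D\Delta\otimes H$. Let $W$ be the fibre of the adjoint map $\widetilde U\to D(fC^+)\otimes H$. Then $\tr fW=0$. Since $C^+f=\Delta$, the complex $fW$ is a sub-bimodule of $W$. The bimodule $(W/fW)\otimes_\Delta fC^+$ is null, as $f$ kills $W/fW$. The bimodule $fW\otimes_\Delta fC^+$ is an iterated extension of null bimodules by Lemma~\ref{tree}(b), as $C^+f\otimes_\Delta-\otimes_\Delta fC^+$ preserves tensor products and traces. It follows that the fibre $Y'$ of the composite
\[
Y^+\to\widetilde U\otimes_\Delta fC^+\to\big(D(fC^+)\otimes_\Delta fC^+\big)\otimes H
\]
is an iterated extension of null bimodules.

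The target of this composite lies in $\D^{\leq-1}$. So $Y'$ is connective, and $H^0(Y')\to H^0(Y^+)\to H^q(X^+)$ is surjective. Hence the cone of $Y'[-q]\to X^+$ lies in $\D^{\leq q-1}$. It has the same trace as $X$, so the induction hypothesis applies to it.
\end{proof}

All the factors in Proposition~\ref{linear} are good, but their products need not be connective, so we cannot yet use Lemma~\ref{split}. To remedy this, let $\Theta$ be the path algebra of the quiver with vertices $o,1,2$ and arrows $\alpha_l\in e_l\Theta e_o$ for $l=1,2$, and put $\rho=D\Theta$. Let $t$ be the simple bimodule in position $(o,o)$. With $N_l=N_{\alpha_l,l}$ as in the proof of Lemma~\ref{tree}, there is an exact sequence
\begin{equation}\label{rho}
0\to t\to\rho\to N_1\oplus N_2\to0 .
\end{equation}

\begin{lemma}\label{drop}
A tensor product of $\ell$ factors taken from $\rho,N_1,N_2$ lies in $\D^{\leq-\lfloor\ell/2\rfloor}$.
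\end{lemma}

\begin{proof}
The algebra $\Theta$ is hereditary and has no non-zero projective-injective module. So $H^0(\rho\otimes_\Theta\rho)=D\Hom_\Theta(D\Theta,\Theta)=0$. All three bimodules are quotients of $\rho$, so the product of any two lies in $\D^{\leq-1}$.
\end{proof}

\begin{lemma}\label{key}
If $\tr Z$ is connective, then $Z\boxtimes\rho^{\boxtimes j}$ is good for some $j$.
\end{lemma}

\begin{proof}
By Proposition~\ref{linear} we may assume that $Z$ is an iterated extension of bimodules $Z_a$, each null or connective. Choose $q\geq0$ with all $Z_a\in\D^{\leq q}$, and put $j=3q$. The members of $\cT=\{Z_a\boxtimes\rho^{\boxtimes j}\}$ are good by Lemma~\ref{easy}. For $\ell\geq2$ we have $\ell q\leq j\lfloor\ell/2\rfloor$, so by Lemma~\ref{drop} a $*$-product of $\ell$ members lies in $\D^{\leq1-\ell}$. In particular algebras of type $\cT^*$ are connective, and Lemma~\ref{split}(b) applies.
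\end{proof}

\begin{proof}[Proof of Theorem~\ref{surgery}]
We claim that $X^{\otimes m}\boxtimes Y$ is good for every $m\geq1$ and every connective bimodule $Y$ over any base. This is clear for $m\gg0$, so assume it for all larger exponents.

(i) For every base $\Delta$, Proposition~\ref{safe} shows that
\[
\cS_\Delta=\{X^{\otimes n}\boxtimes Y\mid n>m,\ Y\text{ connective over }\Delta\}\cup\{(C\otimes\Delta)[i]\mid i\geq0\}
\]
is safe.

(ii) Let $Z=X^{\otimes m}\boxtimes Y$ with $Y$ connective over $\Delta$. We show that if $Z\boxtimes\rho$ is good then $Z$ is good. Put
\[
\cT=\{Z\boxtimes\rho,\ Z\boxtimes N_1[-1],\ Z\boxtimes N_2[-1]\}.
\]
The last two members are null, so all three are good. By Lemma~\ref{drop}, a $*$-product of $\ell\geq2$ factors taken from $\rho,N_1[-1],N_2[-1]$ lies in $\D^{\leq1-\lfloor\ell/2\rfloor}$, so is connective. Hence $\cT^*\subset\cS_{\Delta\otimes\Theta}$, and Lemma~\ref{split}(b) applies. By \eqref{rho} the bimodule $Z\boxtimes t$ is good. Its trivial extension algebra is an enlargement of that of $Z$, which is the corner at $o$. So $Z$ is good.

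(iii) The trace of $X^{\otimes m}\boxtimes Y$ is connective, so $X^{\otimes m}\boxtimes Y\boxtimes\rho^{\boxtimes j}$ is good for some $j$ by Lemma~\ref{key}. Applying (ii) $j$ times proves the claim.

The theorem now follows from Proposition~\ref{safe} with $\cS=\{X^{\otimes n}[i]\mid n,i\geq0\}$.
\end{proof}

\section{Endomorphism rings}

Except in Lemma~\ref{ordinary}, from now on $R$ is a normal domain of dimension at least two with $R_n\neq0$ for $n\gg0$, and $U=\Spec R\setminus\{\m\}$. An NCR given by $M$ is \emph{trivial on $U$} if, over $U$, the module $M^{**}$ is locally free and $\End_R(M)\to\End_R(M^{**})$ is an isomorphism.

\begin{thm}\label{realize}
Let $B$ be a smooth, stably connective dg $R$-algebra with bounded cohomology. Suppose that $B|_U$ is the endomorphism algebra of a non-zero graded vector bundle. Then $R$ has a graded NCR which is trivial on $U$.
\end{thm}

The first step removes negative cohomology.

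\begin{lemma}\label{ordinary}
Let $\Lambda$ be a connective almost finite dg $R$-algebra with $H^{<0}(\Lambda)$ finite dimensional. Then some enlargement has a silting object which maps to $\Lambda\in\per\Lambda$, and whose endomorphism algebra lies in degree zero.
\end{lemma}

\begin{proof}
Let $-n<0$ be the lowest degree of $H^*(\Lambda)$. It suffices to lower $n$. The algebra $K=\End_R(\bigoplus_{i=1}^NR/\m^i)$ has finite global dimension \cite{A}, and its unit $R/\m^N\to K$ splits over $R$. Put $F=\tau^{\geq-n}(K\otimes_R\Lambda)$. By Artin-Rees, $H^{-n}(\Lambda)\to H^{-n}(F)$ is injective for large $N$.

Choose $a$ homogeneous generators of the $K$-module $H^0(F)$, one of which is $1\otimes1$, and let $Q$ be the fibre of the corresponding map $P\to E^a$. We omit weight shifts. Then $\RHom(Q,E)$ is the cone of $K^a\to F$. It lies in degrees $[-n,-1]$, and $H^{-n}(F)$ injects into its cohomology. Therefore $\REnd(Q)$, which is the fibre of $\Lambda\to\RHom(Q,E)^a$, lies in degrees $[1-n,0]$. Also $\RHom(E[-1],Q)=K^a$. So $Q\oplus E[-1]$ is silting, with endomorphisms in degrees $[1-n,0]$.
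\end{proof}

The second step uses the idea, going back to Brenner \cite{Bre}, of cutting out an algebra as the stabilizer of finitely many subspaces.

\begin{prop}\label{gadget}
Let $\Lambda$ be a graded module-finite $R$-algebra of finite global dimension. Let $M\neq0$ be a graded left $\Lambda$-module, finitely generated and reflexive over $R$ and locally free on $U$, such that $\Lambda\to\End_R(M)$ is an isomorphism on $U$. Then $R$ has a graded NCR which is trivial on $U$.
\end{prop}

\begin{proof}
(i) We construct a module $N$. Choose $a$ so that $\m^a\Lambda$ acts faithfully on $M$, and put $T=\Lambda/\m^a\Lambda$. Then $\Lambda$ acts faithfully on $M\oplus T$. Choose $b\geq a$ so that every $R$-linear map $M\to\m^bM$ comes from $\m^a\Lambda$. Choose homogeneous $u,v\in\m^b$ generating an ideal $J$ of height two. They form a regular sequence on $R$ and on $M$.

Write $T=G/G_0$ with $G$ graded free, and put $W=M\oplus G$. Let $\widetilde\Lambda\subset\End_R(M)\times\End_R(G)$ consist of the pairs which induce an element of $\Lambda$ on $M\oplus T$. Let $x=(x_1,\ldots,x_p)$ be a basis of a graded piece of $W$ of large weight, so that $rW\subset\sum Rx_j$ for some $r\neq0$. Consider the following graded $\widetilde\Lambda$-submodules of $V=W^p$:
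\begin{itemize}
\item $V_0=(M\oplus G_0)^p$ and $V_1=\widetilde\Lambda x$;
\item $V_2,\ldots,V_s$, the $p$ copies of $M$, the $p$ copies of $G$, and the diagonal copy of $W$.
\end{itemize}
For $n\gg c\gg b$ put $f_i=u^{ci}v^{c(s-i)}$, and define
\[
Z=V\Big/\Big(\sum_{i=0}^sf_iV_i+\m^nV\Big),\qquad N=\frac{Z\oplus M\oplus M}{\{(h(y),vy,-uy)\mid y\in M\}},
\]
where $h:M\to Z$ comes from the first copy of $M$ in $V$. After shifting weights $N$ is a graded $\widetilde\Lambda$-module. Its torsion submodule is $Z$, and $N/Z=JM$.

Since $u^c,v^c$ is regular on $V$, every relation $\sum f_iy_i=0$ has all $y_i\in(u^c,v^c)V$. By Artin-Rees we deduce, for $n$ large, that
\begin{equation}\label{ann}
V_i\subset\{y\in V\mid f_iy=0\text{ in }Z\}\subset V_i+\m^cV .
\end{equation}
Put $\mathfrak{a}=(f_0)+\m^n$, and let $N_0\subset N$ be the submodule killed by $\mathfrak{a}$. By \eqref{ann} it is the image of $V_0$. Hence $N/N_0=T^p\oplus JM$, and $\Lambda$ acts faithfully on this module.

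(ii) We show that $\End_R(N)/\Hom_R(N,N_0)=\Lambda$. Every element of $\Lambda$ lifts to $\widetilde\Lambda$, so acts on $N$. Conversely let $\theta\in\End_R(N)$. By \eqref{ann} its action on $Z/\m^cZ=V/\m^cV$ preserves the image of each $V_i$. So it acts diagonally through one element $\chi\in\End_R(M/\m^cM)\times\End_R(G/\m^cG)$, and after subtracting an element of $\widetilde\Lambda$ we have $\chi(x)=0$. Then $r\chi=0$, so by Artin-Rees $\chi$ has image in $\m^bW/\m^cW$ for $c$ large. In particular $\theta$ is zero on $T^p$.

The action of $\theta$ on $JM$ extends to some $\varphi\in\End_R(M)$. Write
\[
\theta(0,y,y')=(\alpha(y)+\beta(y'),\varphi y,\varphi y')
\]
with $\alpha,\beta:M\to Z$. The defining relation of $N$ gives
\[
h\varphi-\theta h=v\alpha-u\beta .
\]
We read this in $V/\m^cV$. The first copy of $M$ gives $\varphi(M)\subset\m^bM$, so $\varphi$ comes from some $\lambda\in\m^a\Lambda$. In the copies of $G$ the left hand side vanishes. Since $u,v$ is regular on $G$, Artin-Rees shows for $c$ large that these components of $\alpha$ and $\beta$ take values in $JG+\m^aG\subset G_0$. Thus $\alpha$ and $\beta$ map into $N_0$, and $\theta$ acts on $N/N_0$ as $\lambda$.

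(iii) By \cite[1.1]{I}, $N_0$ is a summand of a finitely generated $R/\mathfrak{a}$-module $N_1$ whose endomorphism ring has finite global dimension. The construction there takes iterated radicals over endomorphism rings, so $N_1$ is graded. Put $\Gamma=\End_R(N\oplus N_1)$ and let $e$ be the idempotent of $N_1$. Then $\Gamma e\Gamma=\Hom_R(N\oplus N_1,N_0\oplus N_1)$ is a projective right $\Gamma$-module, and $\Gamma/\Gamma e\Gamma=\Lambda$ by (ii). So $\Lambda$-modules have bounded projective dimension over $\Gamma$. For any $\Gamma$-module $X$, the derived product $Xe\otimes_{e\Gamma e}e\Gamma$ is a complex of projectives of bounded length, and the cone of its map to $X$ has $\Lambda$-modules as cohomology. Hence $\Gamma$ has finite global dimension. Finally $N\oplus N_1$ agrees with $JM$ on $U$, so it is faithful and the NCR is trivial on $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{realize}]
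Let $\Lambda$ be the endomorphism algebra of a silting object over an enlargement $B^+$. It is smooth with bounded cohomology. Since $B^+|_U=B|_U$, the algebra $\Lambda|_U$ is the derived endomorphism algebra of a graded perfect complex $\mathcal{E}$ which generates locally. If a minimal free model of $\mathcal{E}$ at some point had extreme terms in degrees $i<j$, then $H^{j-i}(\Lambda)\neq0$ by Nakayama's lemma. So $\mathcal{E}$ is a shifted vector bundle, and $H^{<0}(\Lambda)$ is finite dimensional. By Lemma~\ref{ordinary} we may assume that $\Lambda$ lies in degree zero. Being smooth, it has finite global dimension. Apply Proposition~\ref{gadget} to the module of sections of this bundle.
\end{proof}

\section{Geometric aspects of noncommutative resolutions}

In this section we assume in addition that $U$ is smooth. Then $S=[U/\mathbb{G}_m]$ is a smooth proper Deligne-Mumford stack, and $\D^b(S)$ is a smooth and proper dg category \cite{BLS}. It has an ample line bundle $L$ with $R=\bigoplus_{n\geq0}H^0(S,L^n)$. Condition (K) makes sense for $S$. We write $\tr L^n$ for the Hochschild complex of $\D^b(S)$ with coefficients in the functor $-\otimes L^n$, and restate the second condition as follows.
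\begin{itemize}
\item[(H)] $\tr L^n$ is connective for all $n\geq1$.
\end{itemize}
If $S$ is a variety then $H^i(\tr L^n)=\bigoplus_{q-p=i}H^q(S,\Omega_S^p\otimes L^n)$ by Hochschild-Kostant-Rosenberg, so this agrees with the introduction.

\begin{thm}\label{geometric}
\begin{itemize}
\item[(a)] $R$ has a graded NCR which is trivial on $U$ if and only if {\rm(K)} and {\rm(H)} hold.
\item[(b)] If $S$ is a variety and $R$ has any NCR, then {\rm(K)} and {\rm(H)} hold.
\end{itemize}
\end{thm}

We use the following result of Efimov, stated in the smooth and proper case.

\begin{thm}\cite{E}\label{efimov}
Let $\mathcal{A}$ be a smooth and proper dg category whose diagonal class lies in the image of $K_0(\mathcal{A})\otimes K_0(\mathcal{A}^{\rm op})\to K_0(\mathcal{A}\otimes\mathcal{A}^{\rm op})$. Then $\mathcal{A}$ is Morita equivalent to a quotient of a proper dg category with a full exceptional collection.
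\end{thm}

\begin{lemma}\label{base}
If {\rm(K)} holds, there is a base $C$ and a quotient functor $\per C\to\D^b(S)$ which sends $C$ to a vector bundle.
\end{lemma}

\begin{proof}
Here everything has weight zero. Let $\pi:\mathcal{D}\to\D^b(S)$ be given by Theorem~\ref{efimov}. Its right adjoint exists and is fully faithful. Suitable shifts of the exceptional objects form a silting object $T$ with $\pi T\in\D^{\leq0}$.

Suppose more generally that $T\oplus T'$ is silting, that $\pi T'$ is a bundle, and that $\pi T$ has Tor-amplitude in $[-a,0]$ with $a>0$. Choose a sum $V$ of very negative powers of $L$ such that $\RHom(V,\pi(T\oplus T'))$ is connective and some map $V\to\pi T$ is surjective on $\mathcal{H}^0$. Adjoin to $\mathcal{D}$ an exceptional object $\delta$ with $\RHom(\delta,-)=\RHom(V,\pi-)$ and $\RHom(\mathcal{D},\delta)=0$. Then $\pi$ extends by $\pi\delta=V$. The right adjoint is unchanged, so $\pi$ is still a quotient functor. The object $T\oplus T'\oplus\delta$ is silting, and it stays silting if we replace $T$ by the fibre of a right $\add(T'\oplus\delta)$-approximation \cite{AI}. This lowers $a$.

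We thus reach a silting object whose image is a bundle. Now apply Lemma~\ref{ordinary} with $R=k$.
\end{proof}

Let $p:Y=\Spec_S\bigoplus_{n\geq0}L^n\to S$ be the total space of $L^{-1}$, with zero section $i$. The natural map $g:Y\to\Spec R$ is proper and identifies $Y\setminus S$ with $U$.

\begin{proof}[Proof of Theorem~\ref{geometric}]
(i) Suppose that (K) and (H) hold. Take $C$ as in Lemma~\ref{base}, let $G$ be its image, and put
\[
A=\bigoplus_{n\geq0}\RHom_S(G,G\otimes L^n),\qquad B=A\times_{A_0}C .
\]
These are almost finite dg $R$-algebras with bounded cohomology, and over $U$ both are the endomorphism algebra of the pullback of $G$. We have $A_0\otimes_CA_0=A_0$. So for $A_0$-bimodules, tensor products and traces over $C$ agree with those over $A_0$. Thus $X=A_1$ satisfies $X^{\otimes n}=A_n=B_n$ and $\tr X^{\otimes n}=\tr L^n$ for $n\geq1$. In particular $B$ is the tensor algebra of $X$ over $C$, so it is smooth. By Serre vanishing $A_n$ is connective for $n\gg0$. Hence $B$ is stably connective by Theorem~\ref{surgery}, and Theorem~\ref{realize} gives the NCR.

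(ii) Suppose that $\Lambda=\End_R(M)$ is a graded NCR which is trivial on $U$, and let $\mathcal{P}$ be the category of perfect graded left $\Lambda$-modules. Define $\sigma:\D^b(S)\to\mathcal{P}$ by $\sigma(F)={\rm R}\Gamma(Y,\cM\otimes p^*F)$, where $\cM$ is the sheaf $g^*M^{**}$. Restriction to $U$ and Morita equivalence give $\tau:\mathcal{P}\to\D^b(S)$ with $\tau\sigma\simeq{\rm id}$.

The functor $\tau$ turns the weight shift $(n)$ into $-\otimes L^n$. For $n\geq1$ there is a natural map $\sigma(F\otimes L^n)\to\sigma(F)(n)$ which $\tau$ inverts. So $\tr L^n$ is a retract of the Hochschild complex of $\mathcal{P}$ with coefficients in $(n)$. This can be computed on the projective modules $\Lambda(j)$, so it is connective. This proves (H).

The image of $\sigma$ lies in the subcategory generated by finitely many $\Lambda(j)$, without further weight shifts. This is the perfect category of a finite dimensional algebra $\Lambda'$. On it $\tau$ is given by a bounded complex of coherent $\Lambda'\otimes\cO_S$-modules. Such a complex is an iterated extension of objects $\Sigma\boxtimes F$ with $\Sigma$ simple. Each functor $\sigma(-)\otimes_{\Lambda'}\Sigma$ has proper values, so is representable. Hence the kernel of $\tau\sigma={\rm id}$ is an iterated extension of exterior products. This proves (K), and completes (a).

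(iii) Finally suppose that $S$ is a variety and that $\Lambda=\End_R(M)$ is any NCR. Let $\cM$ and $\cM'$ be the sheaves $g^*M$ and $g^*M^*$, and consider
\[
\Phi={\rm R}\Gamma(Y,\cM\otimes-),\qquad\Psi=\cM'\otimes_\Lambda-
\]
between $\D^b(Y)$ and the perfect left $\Lambda$-modules. The kernel of $\Psi\Phi$ has bounded coherent cohomology supported on $Y\times_RY$, which is the union of the diagonal and $S\times S$. It has length one at the generic point of the diagonal, since $\Lambda$ is generically the matrix algebra of $M$. So its class in $K$-theory with these supports is $\Delta_*\varepsilon+\gamma$, where $\gamma$ comes from $S\times S$ and $\varepsilon\in K_0(Y)$ has rank one. In particular $\varepsilon$ is a unit.

Since $HH_{<0}(\Lambda)=0$, the functor $\Psi\Phi$ kills $HH_{<0}(Y)$. After restriction to $U$ the contribution of $\gamma$ vanishes and that of $\varepsilon$ is invertible. Hence $H^q(Y,\Omega_Y^p)\to H^q(U,\Omega_U^p)$ is zero for $q>p$. But in weight $n\geq1$ this map is an isomorphism, as both sides are the cohomology of the same sheaf $\mathcal{F}$ on $S$. It fits into a sequence
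\[
0\to\Omega_S^p\otimes L^n\to\mathcal{F}\to\Omega_S^{p-1}\otimes L^n\to0,
\]
where the last map is contraction with the Euler field. This sequence is split $k$-linearly by $\frac1nd$. So $H^q(S,\Omega_S^p\otimes L^n)=0$, which is (H).

For (K), regard $K_0(S\times S)$ as a ring under composition. The exterior products span a two-sided ideal $\mathfrak{d}$. The cohomology sheaves of ${\rm L}i^*\cM'$ are coherent $(\Lambda/\m\Lambda)\otimes\cO_S$-modules. So the argument of (ii) shows that the class of ${\rm L}i^*\Psi\Phi p^*$ lies in $\mathfrak{d}$. Since ${\rm L}i^*i_*$ has class $1-[L]$, this class equals $i^*\varepsilon+(1-[L])\gamma'$ for some $\gamma'$. Hence $1-[L]$ has a right inverse modulo $\mathfrak{d}$. It is also nilpotent, so $1\in\mathfrak{d}$.
\end{proof}

\section{Summary of the classification}

For cones over varieties, Theorem~\ref{geometric} gives the following.

\begin{thm}\label{main}
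Let $S$ be a smooth complex projective variety of positive dimension, let $L$ be an ample line bundle, and put $R=\bigoplus_{n\geq0}H^0(S,L^n)$. The following are equivalent.
\begin{itemize}
\item[(a)] $R$ has an NCR.
\item[(b)] $R$ has a graded NCR which is trivial away from the vertex.
\item[(c)] The class of the diagonal lies in the image of $K_0(S)\otimes K_0(S)\to K_0(S\times S)$, and $H^q(S,\Omega_S^p\otimes L^n)=0$ for all $q>p$ and $n\geq1$.
\end{itemize}
\end{thm}

When $S$ is a curve, (c) says that $S=\mathbb{P}^1$, in agreement with \cite{IW,DITV}. In general rationality is not enough. The cone over a smooth cubic threefold has rational singularities but no NCR, since (K) forces the odd rational cohomology of $S$ to vanish. In the other direction we obtain the following.

\begin{cor}
With notation as in Theorem~\ref{main}:
\begin{itemize}
\item[(a)] If $S$ is a rational surface, then $R$ has an NCR if and only if it has rational singularities.
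\item[(b)] If $S=G/P$ is a flag variety, then $R$ has an NCR for every ample $L$. In particular the closure of the minimal nilpotent orbit of every simple Lie algebra has an NCR.
\end{itemize}
\end{cor}

\begin{proof}
(a) Condition (K) holds because $S$ has a full exceptional collection. By Akizuki-Nakano $H^2(S,\Omega_S^1\otimes L^n)=0$ for $n\geq1$. So (H) says that $L^n$ has no higher cohomology for $n\geq1$. As the same is true of $\cO_S$, this is the condition for rational singularities.

(b) Condition (K) follows from the Bruhat decomposition. Condition (H) is the theorem of Broer \cite{Bro} that $H^q(G/P,\Omega^p\otimes L)=0$ for $q>p$ and $L$ nef. The minimal orbit closure is the cone over the adjoint variety.
\end{proof}

\end{document}
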